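\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\setcounter{tocdepth}{1}

\title[Alternating links with non-unimodal Alexander polynomials]{Fox's trapezoidal property fails in two variables and on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analogues of Fox's trapezoidal conjecture for the multivariable Alexander polynomial and for links in thickened surfaces are both false. We construct alternating two-component links in $S^3$ whose two-variable Alexander polynomial has a row with arbitrarily many peaks, and homologically trivial alternating knots in the thickened torus whose Alexander polynomial has arbitrarily many peaks. In the positive direction, we prove log-concavity for alternating diagrams with all crossings of one sign, on a surface of any genus.
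\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $L\subset S^3$ be a non-split alternating link and $\Delta_L(t)$ its Alexander polynomial. Crowell \cite{Cr} and Murasugi \cite{Mu} proved that, suitably normalized, $\Delta_L(-t)$ has positive coefficients. In 1962 Fox \cite{Fox} conjectured, for knots, that these coefficients are \emph{trapezoidal}: they increase, then stay constant, then decrease. Stoimenow \cite{St} conjectured that they are log-concave.

Fox's conjecture is known for several families, among them two-bridge knots \cite{Ha} and, by a recent preprint, closed alternating $3$-braids \cite{3br}. Hafner, M\'esz\'aros and Vidinas \cite{HMV} proved log-concavity for special alternating links. Gao and Yuan \cite{GY} extended this to the polynomial that Murasugi and Stoimenow \cite{MS} attach to an Eulerian digraph, using the Alexandrov--Fenchel inequality.

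Two ideas recur in the recent work. One is to refine $\Delta_L(t)$ to a polynomial in several variables with better concavity properties (see \cite{HMV} and \cite{Bo}). The other is to forget that the diagram is planar (see \cite{GY}). Each idea has a natural topological form, and this leads to two questions.
\begin{enumerate}
\item The classical refinement of $\Delta_L(t)$ is the multivariable Alexander polynomial. For alternating links it determines the ranks of link Floer homology \cite{OS}. Are the absolute values of its coefficients trapezoidal, or at least unimodal, in each variable?
\item Homologically trivial links in thickened surfaces, also called almost classical virtual links, have an Alexander polynomial \cite{BGHNW}. Boden and Karimi \cite{BK} showed that, for alternating links of this kind, its coefficients still alternate in sign. Does Fox's conjecture hold for them?
\end{enumerate}
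We know of no earlier answer to either question. We show that both answers are negative. Fox's original conjecture, in one variable and in $S^3$, is not decided here.

\subsection{Outline of the results}

Both constructions start from an arbitrary polynomial
\[
U(t)=u_0+u_1t+\dots+u_{k-1}t^{k-1}
\]
with positive integer coefficients. We encode $U$ by a closed walk on $\Z$, and we place in an alternating diagram a chain of crossings whose contribution to the Alexander polynomial counts the visits of the walk to each integer. On the torus the chain is essentially the whole diagram. In the plane it interacts with the rest of the diagram, but the interaction disappears when we extract the lowest power of a second variable.

\begin{Thm*}[\ref{thm:multi} and \ref{cor:multi}]
For every $U$ there is an alternating link $L_U\subset S^3$ with two components, both unknotted, such that the coefficient of the lowest power of $y$ in $\Delta_{L_U}(-x,-y)$ is, up to a unit,
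\[
(1+x)^{k}\,U(x)+(1+x)^{k-1}.
\]
In particular, a row of the multivariable Alexander polynomial of an alternating link can have arbitrarily many peaks.
\end{Thm*}

For instance, the sequence $6,24,38,37,39,41,25,6$ occurs (see Example \ref{exa:multi}). It follows that the ranks of link Floer homology of an alternating link need not be unimodal in one Alexander grading (see Corollary \ref{cor:floer}).

\begin{Thm*}[\ref{thm:torus} and \ref{cor:torus}]
For every $U$ there is a homologically trivial alternating knot diagram $D_U$ on the torus such that, up to a unit,
\[
\Delta_{D_U}(-t)=1+(1+t)^2\,U(t).
\]
In particular, these polynomials can have arbitrarily many peaks.
\end{Thm*}

Here the sequence $4,7,6,6,7,3$ occurs with $18$ crossings. The last result says that crossings of both signs are needed in any such example. It extends the theorem of \cite{HMV} from the sphere to all closed oriented surfaces.

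\begin{Thm*}[\ref{thm:special}]
Let $D$ be a connected alternating diagram on a closed oriented surface, with all crossings of the same sign. Then $\Delta_D(-t)$ is, up to a unit, a polynomial with positive and log-concave coefficients.
\end{Thm*}

We deduce it from a statement about digraphs that are the union of two balanced digraphs (see Theorem \ref{thm:colours}). The case in which one is the reverse of the other is due to Gao and Yuan \cite{GY}, and like them we rely on the Alexandrov--Fenchel inequality. The decomposition of a cone by arborescences that we use is the triangulation of Li and Postnikov and of T\'othm\'er\'esz (see \cite{To}). Slicing it is an instance of the Cayley trick \cite{HRS}. Throughout, we compute Alexander polynomials by Crowell's method \cite{Cr}, which we recall in Section \ref{sec:alex} in the generality we need.

\section{Preliminaries}

\subsection{Sequences}

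Let $a_0,\dots,a_d$ be nonnegative numbers. The sequence \emph{has at least $m$ peaks} if there are indices
\[
i_1<j_1<i_2<\dots<j_{m-1}<i_m
\quad\text{with}\quad
a_{j_l}<\min(a_{i_l},a_{i_{l+1}}) \text{ for every } l.
\]
It is \emph{unimodal} if it does not have at least two peaks. It is \emph{trapezoidal} if it is first strictly increasing, then constant, then strictly decreasing, where any of the three parts may be trivial. It is \emph{log-concave} if $a_i^2\geq a_{i-1}a_{i+1}$ for $0<i<d$. A positive log-concave sequence is trapezoidal, and a trapezoidal sequence is unimodal.

We apply these words to a polynomial through its coefficients. For Laurent polynomials $f$ and $g$, we write $f\doteq g$ if they agree up to a sign and a monomial factor. A \emph{row} of a Laurent polynomial in $x,y$ is the coefficient of a power of $y$.

\subsection{Digraphs}

Digraphs are finite and may have loops and multiple edges. We denote by $e^-$ and $e^+$ the tail and the head of an edge $e$. A set of edges is \emph{balanced} if each vertex is the tail and the head of equally many of them. A nonempty balanced set contains a directed cycle, and a connected digraph whose edge set is balanced is strongly connected.

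An \emph{arborescence with root $r$} is a set $T$ of edges, containing no directed cycle, with exactly one edge leaving each vertex other than $r$ and no edge leaving $r$. Equivalently, it is a spanning tree directed towards $r$.

Assume that each edge has a weight $\omega(e)$. The \emph{Laplacian} is the matrix $M$ indexed by the vertices to which each edge $e$ contributes $\omega(e)$ in position $(e^-,e^-)$ and $-\omega(e)$ in position $(e^-,e^+)$. We write $M_r$ for the matrix obtained by deleting the row and the column of $r$. Tutte's matrix-tree theorem \cite{Tu} states that
\begin{equation}\label{eq:tutte}
\det M_r=\sum_{T}\prod_{e\in T}\omega(e),
\end{equation}
where $T$ runs through the arborescences with root $r$.

\subsection{Mixed volumes}

Let $K$ and $K'$ be nonempty polytopes in a real vector space of dimension $m$ with a fixed Lebesgue measure. Their \emph{mixed volumes} $V_0,\dots,V_m$ are defined by
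\begin{equation}\label{eq:mixed}
\vol(pK+qK')=\sum_{j=0}^m\binom{m}{j}V_j\,p^{m-j}q^j \qquad (p,q>0).
\end{equation}
They do not change when $K$ and $K'$ are translated. By the Alexandrov--Fenchel inequality, the sequence $V_0,\dots,V_m$ is log-concave \cite[Section 7.3]{Sc}. Moreover, $V_j>0$ if and only if $\dim K\geq m-j$, $\dim K'\geq j$ and $\dim(K+K')=m$ \cite[Section 5.1]{Sc}. So the indices with $V_j>0$ form an interval.

\subsection{Link diagrams}

Let $\Sigma$ be a closed oriented surface. A \emph{shadow} is a finite collection of oriented closed curves on $\Sigma$ in general position. We always assume that their union is connected and has at least one double point. It is then a $4$-valent graph, whose vertices are the \emph{crossings}. A \emph{diagram} is a shadow together with a choice of over-strand at each crossing. The \emph{arcs} of a diagram are the pieces obtained by cutting the curves at the undercrossings.

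A diagram is \emph{alternating} if every edge of the shadow lies on the over-strand at one end and on the under-strand at the other. We call it \emph{special} if all its crossings have the same sign. It is \emph{homologically trivial} if the sum of its curves is zero in $H_1(\Sigma,\Z)$. Equivalently, the regions of the shadow can be numbered by integers so that the number on the left of each edge is one more than the number on its right. This is always possible on the sphere.

\begin{Rem}\label{rem:alternate}
Every homologically trivial shadow underlies an alternating diagram. Indeed, at each crossing take as over-strand the strand that a small counterclockwise rotation moves into the regions with even number. The region on the left of an edge, as seen from one end, is on its right as seen from the other end. Hence the edge is over at exactly one end.
\end{Rem}

\section{Alexander polynomials and arborescences}\label{sec:alex}

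\subsection{The Wirtinger matrix}

Let $D$ be an alternating diagram with $N$ crossings and $\mu$ components. Attach a variable $t_i$ to the $i$-th component. For a crossing $v$, let $o(v)$ and $u(v)$ be the components of its over-strand and of its under-strand. Each arc passes over exactly one crossing, and we index the arcs by the crossings in this way.

The Wirtinger presentation has one generator for each arc. At a crossing $v$, let $g$ be the generator of the over-arc, and let $g_l$ and $g_r$ be those of the under-arcs on the left and on the right of the over-strand. The relator of $v$ is $g\,g_l\,g^{-1}g_r^{-1}$. Its abelianized Fox derivatives with respect to $g$, $g_l$ and $g_r$ are
\[
1-t_{u(v)},\qquad t_{o(v)},\qquad -1 ,
\]
which are to be added when some of the three arcs coincide. They form the row of $v$ in the $N\times N$ \emph{Wirtinger matrix} $W$.

The \emph{Alexander polynomial} $\Delta_D(t)$ is the greatest common divisor of the minors of size $N-1$ of $W$, after all variables are set equal to $t$. It is an invariant of the virtual link of $D$. On the sphere it is the usual Alexander polynomial, and for homologically trivial diagrams it is the polynomial studied in \cite{BGHNW} and \cite{BK}.

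If $D$ is a diagram on the sphere of a link $L\subset S^3$ with $\mu\geq2$, then the \emph{multivariable Alexander polynomial} of $L$ satisfies
\begin{equation}\label{eq:torres}
\det W_v\doteq(1-t_{o(v)})\,\Delta_L(t_1,\dots,t_\mu)
\end{equation}
for every crossing $v$ (see \cite{Tor}).

\subsection{The digraph of an alternating diagram}

\begin{Def}
The \emph{Crowell digraph} $\Gamma_D$ of an alternating diagram $D$ is its shadow, with each edge directed from its under end to its over end. The two edges leaving a crossing $v$ are the two halves of the under-strand. The one on the left of the over-strand is the \emph{left edge} of $v$ and has weight $t_{o(v)}$. The other is the \emph{right edge} and has weight $1$. We let $M$ be the Laplacian of $\Gamma_D$.
\end{Def}

Note that the words left and right always refer to the orientation of the link, and never to the directions in $\Gamma_D$.

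\begin{Lem}\label{lem:balanced}
If $D$ is alternating and special, then the left edges form a balanced set, and so do the right edges.
\end{Lem}
\begin{proof}
The sign of a crossing tells whether the under-strand passes from the right of the over-strand to its left, or from the left to the right. So the left edges are exactly the edges of $\Gamma_D$ directed along the link, or exactly those directed against it. The two edges entering a crossing are the halves of the over-strand, and exactly one of them is directed along the link. Hence one left edge and one right edge enter each crossing.
\end{proof}

\begin{Prop}\label{prop:one}
Let $D$ be an alternating diagram that is homologically trivial or special. Set all variables equal to $t$. Then $\Delta_D(-t)\doteq\det M_v$ for every crossing $v$.
\end{Prop}
\begin{proof}
By the definitions, $M$ is obtained from $W$ by replacing $t$ with $-t$. The columns of $M$ add up to zero. So it is enough to find a linear relation $\sum_v\pi_v\cdot(\text{row of } v)=0$ in which every $\pi_v$ is a power of $t$: all minors of size $N-1$ then agree up to units. Such a relation says that, if each edge $e$ carries the amount $\pi_{e^-}\omega(e)$, then the same total amount enters and leaves each crossing.

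If $D$ is special, take $\pi_v=1$ and use Lemma \ref{lem:balanced}.

If $D$ is homologically trivial, number the regions, and define the level of an edge as the smaller of the two numbers next to it. The regions around a crossing $v$ have numbers $i,i+1,i+2,i+1$, for some $i$, and we set $\pi_v=t^i$. Each strand through $v$ has one half of level $i$ and one half of level $i+1$, and the left edge has level $i+1$. Thus every edge of level $j$ carries $t^j$, and the amounts entering and leaving $v$ are both $t^i+t^{i+1}$.
\end{proof}

\begin{Prop}\label{prop:several}
Let $D$ be an alternating diagram on the sphere of a link $L$ with $\mu\geq2$ components. For every crossing $v$, we have
\[
\det M_v\doteq(1+t_{u(v)})\,\Delta_L(-t_1,\dots,-t_\mu).
\]
\end{Prop}
\begin{proof}
Let $W'$ be obtained from $W$ by replacing each $t_i$ with $-t_i$. If an edge of $\Gamma_D$ goes from $w$ to $w'$, then $u(w)=o(w')$. It follows that
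\[
W'=\diag(1+t_{u(w)})\cdot M\cdot\diag(1+t_{o(w)})^{-1}.
\]
Each component passes over as often as it passes under, so the two diagonal matrices have the same determinant. Deleting the row and the column of $v$, we get
\[
\det W'_v=\frac{1+t_{o(v)}}{1+t_{u(v)}}\,\det M_v .
\]
We conclude by Equation \eqref{eq:torres}.
\end{proof}

\subsection{Walks and clasps}\label{sec:walk}

We now describe the two pieces common to our constructions. Fix a polynomial $U(t)=u_0+\dots+u_{k-1}t^{k-1}$, where $k\geq 1$ and all $u_j$ are positive integers. Set $n=2U(1)$.

\begin{Def}
The \emph{walk of $U$} is the sequence $h_0,\dots,h_n$, with $h_0=0$, whose steps $h_i-h_{i-1}=\pm1$ are given by the word
\[
(+-)^{u_0-1}{+}\;\;(+-)^{u_1-1}{+}\;\;\cdots\;\;(+-)^{u_{k-1}-1}{+}\;\;(-)^k .
\]
We set $(\lambda_i,\rho_i)=(t,1)$ if the $i$-th step goes up, and $(\lambda_i,\rho_i)=(1,t)$ if it goes down.
\end{Def}

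The walk makes $u_j$ steps from $j$ to $j+1$ and $u_j$ steps from $j+1$ to $j$. In particular, $h_n=0$.

Suppose that each $i\in\{1,\dots,n\}$ points either west, to $i-1$, with weight $\lambda_i$, or east, to $i+1$, with weight $\rho_i$. We call such a choice \emph{admissible} if no two indices point to each other. Its weight is the product of the $n$ chosen weights.

\begin{Lem}\label{lem:walk}
The total weight of the admissible choices is
\[
t^{n/2}\bigl(1+(1+t)U(t)\bigr).
\]
The choice in which all indices point west has weight $t^{n/2}$.
\end{Lem}
\begin{proof}
A choice is admissible if and only if, for some $j\in\{0,\dots,n\}$, the first $j$ indices point west and the others point east. Let $A_j$ be its weight. Then $A_0=t^{n/2}$, and $A_j/A_{j-1}=\lambda_j/\rho_j=t^{h_j-h_{j-1}}$. Hence $A_j=t^{n/2+h_j}$. This gives the second claim. For the first, each $h_j$ with $j\geq1$ is the end of a step, so
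\[
\sum_{j=0}^n t^{h_j}=1+\sum_{l=0}^{k-1}u_l\,(t^{l+1}+t^{l})=1+(1+t)U(t).\qedhere
\]
\end{proof}

Consider a rectangle on $\Sigma$ that meets a collection of oriented curves exactly in its top and bottom sides. Assume that the top side runs east and the bottom side runs west, so that the rectangle is on the right of both. To \emph{insert a clasp}, delete these two sides, join the two western corners by a U-shaped path inside the rectangle, and do the same for the two eastern corners, in such a way that the two paths cross twice (see the left part of Figure \ref{fig:link}). We call the paths the \emph{western} and the \emph{eastern hook}. They inherit orientations, and they bound a bigon lying on the right of both.

In an alternating diagram containing the clasp, the western hook is over at exactly one of the two crossings. We denote this crossing by $a$ and the other by $b$.

\begin{Lem}\label{lem:clasp}
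The following hold in the Crowell digraph.
\begin{enumerate}
\item The right edge of $a$ goes to $b$, and the right edge of $b$ goes to $a$.
\item The left edge of $b$ leaves the rectangle to the west.
\item The edge entering the rectangle from the west ends at $a$, and the edge entering it from the east ends at $b$.
\end{enumerate}
\end{Lem}
\begin{proof}
At both crossings, one half of the under-strand is a side of the bigon, and the bigon is on the right of the over-strand. This proves (1). The western hook is over at $a$ and under at $b$. So its outer edge at $a$ is directed towards $a$, and its outer edge at $b$ is directed away from $b$. For the eastern hook the roles of $a$ and $b$ are exchanged. This proves (2) and (3).
\end{proof}

\section{Alternating knots in the thickened torus}

We keep the notation of Section \ref{sec:walk}. Consider the torus $\R/(n+1)\Z\times\R/\Z$, with coordinates $(\theta,z)$. East is the direction of increasing $\theta$.

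Let $f\colon\R/(n+1)\Z\to\R$ be the function that vanishes on $[-\frac12,\frac12]$ and goes linearly from $h_{i-1}$ to $h_i$ on $[i-\frac12,i+\frac12]$, for $i=1,\dots,n$. Define the curves
\[
\alpha=\{z=0\}\quad\text{and}\quad\beta=\{z=-\tfrac12-f(\theta)\},
\]
with $\alpha$ oriented eastwards and $\beta$ westwards. They cross exactly at the points $v_i=(i,0)$, for $i=1,\dots,n$, and $\alpha+\beta$ is zero in homology.

Insert a clasp in the rectangle $[-\frac14,\frac14]\times[-\frac12,0]$. This joins $\alpha$ and $\beta$ into a single closed curve. The change takes place in a disc, so the new curve is homologically trivial. By Remark \ref{rem:alternate}, it underlies an alternating knot diagram $D_U$ with $n+2$ crossings.

\begin{Thm}\label{thm:torus}
We have $\Delta_{D_U}(-t)\doteq 1+(1+t)^2\,U(t)$.
\end{Thm}
\begin{proof}
Whichever strand is under at $v_i$, one edge of the Crowell digraph leaves $v_i$ to the west and one to the east. We claim that their weights are $\lambda_i$ and $\rho_i$.

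Assume that the $i$-th step goes up. Near $v_i$ the curve $\beta$ has direction $(-1,1)$. Thus the western half of $\beta$ is on the left of $\alpha$, and the western half of $\alpha$ is on the left of $\beta$. So the left edge of $v_i$ is the western one. If the step goes down, then $\beta$ has direction $(-1,-1)$, and in the same way the left edge is the eastern one. This proves the claim.

These edges go to $v_{i-1}$ and $v_{i+1}$, with two exceptions given by Lemma \ref{lem:clasp}: the western edge of $v_1$ goes to $b$, and the eastern edge of $v_n$ goes to $a$. By the same lemma, $b$ has an edge of weight $1$ to $a$ and an edge of weight $t$ to $v_n$.

We count the arborescences with root $a$. The edges chosen at $v_1,\dots,v_n$ must form an admissible choice. If $b$ points to $a$, then every admissible choice gives an arborescence. If $b$ points to $v_n$, then a directed cycle appears exactly when the path from $v_n$ returns to $b$, that is, when all $v_i$ point west. By Equation \eqref{eq:tutte} and Lemma \ref{lem:walk},
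\[
\det M_a=(1+t)\,t^{n/2}\bigl(1+(1+t)U(t)\bigr)-t\cdot t^{n/2}=t^{n/2}\bigl(1+(1+t)^2U(t)\bigr).
\]
We conclude by Proposition \ref{prop:one}.
\end{proof}

\begin{Exa}
For $U=3+t+t^2+3t^3$, the diagram $D_U$ has $18$ crossings and
\[
\Delta_{D_U}(t)\doteq 4-7t+6t^2-6t^3+7t^4-3t^5 .
\]
\end{Exa}

\begin{Cor}\label{cor:torus}
For every $m$ there is a homologically trivial alternating knot diagram $D$ on the torus such that $\Delta_D(-t)$ has at least $m$ peaks.
\end{Cor}
\begin{proof}
Let $S=1+t^4+\dots+t^{4(m-1)}$ and $U=cS+1+t+\dots+t^{4(m-1)}$, with $c$ a positive integer. As $c\to\infty$, the polynomial $(1+(1+t)^2U)/c$ tends to $(1+t)^2S$, whose coefficients are $1,2,1,0,1,2,1,0,\dots,1,2,1$. Having at least $m$ peaks is an open condition.
\end{proof}

\begin{Rem}
On a surface of positive genus the Alexander polynomial need not be symmetric, but this is not the reason why unimodality fails. Let $D'$ be an alternating diagram with shadow $\alpha\cup\beta$, without the clasp. Its arborescences with root $v_n$ are those in which $v_1,\dots,v_j$ point west and $v_{j+1},\dots,v_{n-1}$ point east, for $0\leq j\leq n-1$. In the notation of the proof of Lemma \ref{lem:walk}, they have weights $A_j/\rho_n$. Hence
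\[
\Delta_{D'}(-t)\doteq(1+t)\,U(t).
\]
For $U=2+t+t^2+2t^3$ we get a link with $12$ crossings and the symmetric sequence $2,3,2,3,2$.
\end{Rem}

\section{The multivariable Alexander polynomial}

\subsection{The construction}

We keep the notation of Section \ref{sec:walk}, writing $x$ in place of $t$. We work on the cylinder $\R/(n+1)\Z\times\R$, with coordinates $(\theta,z)$, viewed as the sphere minus two points.

Orient the circle $z=1$ eastwards and the circle $z=0$ westwards. The band between them is on the right of both. Insert a clasp in the rectangle $[-\frac14,\frac14]\times[0,1]$, and let $Y$ be the resulting closed curve.

For $i=1,\dots,n$, draw the vertical segment $\{i\}\times[-1,2]$. Orient it upwards if the $i$-th step of the walk goes up, and downwards otherwise. For $j=0,\dots,k-1$, let $p_1<\dots<p_{2u_j}$ be the positions of the steps between $j$ and $j+1$. Join the corresponding segments by semicircles contained in the strip $1\leq\theta\leq n$, as follows:
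\begin{itemize}
\item in $z\geq2$, join the pairs $(p_1,p_2),(p_3,p_4),\dots,(p_{2u_j-1},p_{2u_j})$;
\item in $z\leq-1$, join the pairs $(p_2,p_3),\dots,(p_{2u_j-2},p_{2u_j-1})$ and $(p_1,p_{2u_j})$.
\end{itemize}
These steps go alternately up and down, so we obtain an oriented simple closed curve $\gamma_j$. The integers $p_1,\dots,p_{2u_j-1}$ are consecutive, and all steps above level $j+1$ occur between $p_{2u_j-1}$ and $p_{2u_j}$. Hence $\gamma_0,\dots,\gamma_{k-1}$ are pairwise disjoint.

The last $k$ segments point downwards, and there is one of them on each $\gamma_j$. In the zone $1<z<2$, replace them with the shadow of the braid $\sigma_1\sigma_2\cdots\sigma_{k-1}$. This joins the curves $\gamma_j$ into a single oriented closed curve $X$ with $k-1$ double points.

\begin{Def}
We let $L_U$ be the link of an alternating diagram with shadow $X\cup Y$. We attach the variable $x$ to $X$ and the variable $y$ to $Y$.
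\end{Def}

The diagram exists by Remark \ref{rem:alternate}, and it has $2n+k+1$ crossings.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.75]
\fill[gray!15] (-1.4,0) rectangle (7,1);
\draw[very thick] (-1.4,1) -- (-0.5,1) arc (90:-90:0.5) -- (-1.4,0);
\draw[very thick] (7,1) -- (0.1,1) arc (90:270:0.5) -- (7,0);
\draw[very thick,->] (6.3,1) -- (6.7,1);
\draw[very thick,->] (6.8,0) -- (6.4,0);
\foreach \i in {1,2,3,4} {\draw (\i,-0.3) -- (\i,2);}
\draw (5,-0.3) -- (5,1.2) to[out=90,in=-90] (6,2);
\draw (6,-0.3) -- (6,1.2) to[out=90,in=-90] (5,2);
\draw (1,2) arc (180:0:0.5);
\draw (3,2) arc (180:0:1.5);
\draw (4,2) arc (180:0:0.5);
\draw (2,-0.3) arc (180:360:0.5);
\draw (4,-0.3) arc (180:360:0.5);
\draw (1,-0.3) arc (180:360:2.5 and 1.4);
\foreach \i in {1,3,4} {\draw[->] (\i,0.3) -- (\i,0.6);}
\foreach \i in {2,5,6} {\draw[->] (\i,0.7) -- (\i,0.4);}
\node at (7.4,1) {$Y$};
\node at (6.1,3.1) {$X$};
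\end{tikzpicture}
\caption{The shadow of $L_U$ for $U=2+x$, whose walk is $0,1,0,1,2,1,0$. The two ends of the band are identified.}
\label{fig:link}
\end{figure}

\begin{Thm}\label{thm:multi}
Both components of $L_U$ are unknotted. The lowest nonzero row of $\Delta_{L_U}(-x,-y)$ is, up to a unit,
\[
F_U(x)=(1+x)^k\,U(x)+(1+x)^{k-1}.
\]
\end{Thm}
\begin{proof}
The diagram of $Y$ alone has two crossings. The diagram of $X$ alone has $k$ Seifert circles and $k-1$ crossings, so its Seifert surface is a disc. This proves the first claim.

By Proposition \ref{prop:several}, we have $\det M_a\doteq(1+y)\Delta_{L_U}(-x,-y)$. The left-hand side is a polynomial in $x$ and $y$. So it is enough to show that its value at $y=0$ is $x^{n/2}F_U(x)$. We use Equation \eqref{eq:tutte}. Setting $y=0$ amounts to deleting the left edge of every crossing at which $Y$ is over. Let us list the remaining edges.

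The $i$-th vertical segment crosses $Y$ at two points, which are consecutive on $X$. So $X$ is over at one of them, say $v_i$, and $Y$ is over at the other, say $w_i$. Let $c_1,\dots,c_{k-1}$ be the crossings of the braid.
\begin{enumerate}
\item The only edge leaving $b$ goes to $a$ and has weight $1$, by Lemma \ref{lem:clasp}.
\item The only edge leaving $w_i$ is its right edge, of weight $1$. Since the band is on the right of $Y$, this edge runs across the band and ends at $v_i$.
\item The two edges leaving $v_i$ run along $Y$, and end at crossings where $Y$ is over. So they end at $w_{i-1}$ and $w_{i+1}$, except that the western edge of $v_1$ and the eastern edge of $v_n$ end in $\{a,b\}$. The left of an upward segment is the west, and the left of a downward segment is the east. Hence the western edge has weight $\lambda_i$ and the eastern edge has weight $\rho_i$.
\item The two edges leaving $c_j$ have weights $1$ and $x$.
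\end{enumerate}

Choose one edge leaving each crossing other than $a$. No edge in (1), (2) or (3) ends at a crossing $c_j$. The edges of the shadow with both ends among the $c_j$ lie inside the braid and form the path $c_1,\dots,c_{k-1}$. Therefore no directed cycle contains a crossing $c_j$, whatever the choice is. By (1), (2) and (3), there is no other directed cycle if and only if the choice at $v_1,\dots,v_n$ is admissible. By Lemma \ref{lem:walk}, we obtain
\[
\det M_a\big|_{y=0}=(1+x)^{k-1}\cdot x^{n/2}\bigl(1+(1+x)U(x)\bigr)=x^{n/2}F_U(x).\qedhere
\]
\end{proof}

\begin{Exa}\label{exa:multi}
Let $U=5+x+x^2+6x^3$, so that $k=4$ and $n=26$. The diagram of $L_U$ has $57$ crossings. The coefficients of $(1+x)^4U$ are $5,21,35,36,39,41,25,6$. Adding $(1+x)^3$, we get
\[
F_U=6+24x+38x^2+37x^3+39x^4+41x^5+25x^6+6x^7,
\]
which is not unimodal.
\end{Exa}

\subsection{Many peaks}

The factor $(1+x)^k$ averages the coefficients of $U$ over a range of order $\sqrt{k}$, which is small compared to the degree of $U$. So it cannot erase peaks that are far apart.

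\begin{Cor}\label{cor:multi}
For every $m\geq2$ there is $U$ such that both $F_U$ and $(1+x)F_U$ have at least $m$ peaks.
\end{Cor}
\begin{proof}
Let $s$ be a large even integer. Set $k=(m-1)s+1$ and $S=1+x^s+\dots+x^{(m-1)s}$. We claim that $(1+x)^lS$ has at least $m$ peaks for $l\in\{k,k+1\}$. Note that $l\leq ms$.

For $i=0,\dots,m-1$, the coefficient of $(1+x)^lS$ in degree $\lfloor l/2\rfloor+is$ is at least
\[
\binom{l}{\lfloor l/2\rfloor}\geq\frac{2^l}{ms+1}.
\]
The coefficient in degree $\lfloor l/2\rfloor+is+s/2$ is a sum of at most $m$ numbers $\binom{l}{j}$ with $|j-l/2|\geq(s-1)/2$. By Hoeffding's bound $\binom{l}{j}\leq2^l\exp(-2(j-l/2)^2/l)$, it is at most
\[
2^l\,m\,\exp\left(-\frac{(s-1)^2}{2ms}\right).
\]
For large $s$ the second bound is smaller than the first, which proves the claim.

Now take $U=cS+1+x+\dots+x^{k-1}$. As $c\to\infty$, the polynomial $F_U/c$ tends to $(1+x)^kS$. So any large integer $c$ works.
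\end{proof}

The link Floer homology $\widehat{HFL}(L)$ of a link with two components has two Alexander gradings, one for each component.

\begin{Cor}\label{cor:floer}
For every $m$ there are an alternating link $L$ with two components and a value $j$ of the second grading such that the ranks of $\widehat{HFL}(L,(i,j))$, as a sequence in $i$, have at least $m$ peaks.
\end{Cor}
\begin{proof}
By \cite[Theorem 1.3]{OS}, if $L$ has a connected alternating diagram, then the ranks of $\widehat{HFL}(L)$ in the various gradings are, up to a shift, the absolute values of the coefficients of $(1-x)(1-y)\Delta_L(x,y)$. For $L=L_U$, the lowest row gives the coefficients of $(1+x)F_U$. Apply Corollary \ref{cor:multi}.
\end{proof}

\section{Special alternating links on surfaces}

\subsection{A decomposition by arborescences}

Let $\Gamma$ be a strongly connected digraph with vertex set $V$ and edge set $E$. Fix a root $r$. For $\varphi\in\R^V$, define $\delta\varphi\in\R^E$ by $\delta\varphi(e)=\varphi(e^+)-\varphi(e^-)$. We say that two vectors in $\R^E$ are \emph{equivalent} if they differ by some $\delta\varphi$. Let
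\[
H=\R^E/\delta\R^V,
\]
let $\Lambda\subset H$ be the image of $\Z^E$, and let $C\subset H$ be the image of $\R^E_{\geq0}$. We denote by $\varepsilon_e\in\Lambda$ the class of the basis vector of $e$.

\begin{Def}
A vector $w\in\R^E_{\geq0}$ is \emph{reduced} if every vertex is joined to $r$ by a directed path on which $w$ vanishes. Equivalently, $w$ vanishes on some arborescence with root $r$.
\end{Def}

\begin{Lem}\label{lem:reduced}
Every class in $C$ has a unique reduced representative.
\end{Lem}
\begin{proof}
View $w\in\R^E_{\geq0}$ as a length function, and let $\varphi(v)$ be the length of a shortest directed path from $v$ to $r$. Then $w+\delta\varphi$ is nonnegative and vanishes on all shortest paths to $r$. So it is reduced.

Assume that $w$ and $w+\delta\psi$ are both reduced, with $\psi(r)=0$. Adding $\delta\psi$ changes the length of every directed path from $v$ to $r$ by $-\psi(v)$. The shortest length is zero before and after the change. Hence $\psi=0$.
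\end{proof}

If $T$ is a spanning tree, then each class in $H$ has a unique representative vanishing on $T$, and this representative is integral exactly when the class is in $\Lambda$. So the $\varepsilon_e$ with $e\notin T$ form a basis of the lattice $\Lambda$. Let $C_T$ be the cone they generate. The following is known (see \cite{To}), and we include the short proof.

\begin{Prop}\label{prop:cones}
As $T$ runs through the arborescences with root $r$, the cones $C_T$ cover $C$ and have pairwise disjoint interiors.
\end{Prop}
\begin{proof}
A class is in $C_T$ if and only if its reduced representative vanishes on $T$. It is in the interior of $C_T$ if and only if this representative vanishes exactly on $T$. Both claims follow from Lemma \ref{lem:reduced}.
\end{proof}

\subsection{Log-concavity}

\begin{Thm}\label{thm:colours}
Let $\Gamma$ be a connected digraph whose edge set is the disjoint union of two nonempty balanced sets $A$ and $B$. Let $a_l$ be the number of arborescences with root $r$ that have exactly $l$ edges in $B$. Then the sequence $(a_l)$ is log-concave, and the indices with $a_l>0$ form a nonempty interval.
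\end{Thm}
\begin{proof}
The digraph is strongly connected, so it has an arborescence with root $r$. Since $A$ and $B$ are balanced, the linear forms
\[
\ell_A(w)=\sum_{e\in A}w(e)\quad\text{and}\quad\ell_B(w)=\sum_{e\in B}w(e)
\]
vanish on $\delta\R^V$. They define independent linear forms on $H$. Let $H_0$ be their common kernel and $m=\dim H_0$. On $H_0$ and its translates we use the measure for which $\Lambda\cap H_0$ has covolume $1$. Consider the polytopes
\[
K_A=\conv\{\varepsilon_e : e\in A\}\quad\text{and}\quad K_B=\conv\{\varepsilon_e : e\in B\},
\]
each of which lies in a translate of $H_0$. For $p,q>0$, let $H_{p,q}$ be the translate given by $\ell_A=p$ and $\ell_B=q$. Then
\[
C\cap H_{p,q}=pK_A+qK_B.
\]

Let $T$ be an arborescence with root $r$. Both $A$ and $B$ contain a directed cycle, so we can write $|A\setminus T|=i+1$ and $|B\setminus T|=j+1$, with $i,j\geq0$ and $i+j=m$. In the lattice basis $(\varepsilon_e)_{e\notin T}$, the polytope $C_T\cap H_{p,q}$ is the product of a standard $i$-simplex dilated by $p$ and a standard $j$-simplex dilated by $q$. Its volume is $p^iq^j/(i!\,j!)$, and its relative interior is contained in the interior of $C_T$. Note that $T$ has $|B|-1-j$ edges in $B$. By Proposition \ref{prop:cones},
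\[
\vol(pK_A+qK_B)=\sum_{j=0}^m a_{|B|-1-j}\,\frac{p^{m-j}q^j}{(m-j)!\,j!},
\]
and every nonzero $a_l$ occurs in this sum. Comparing with Equation \eqref{eq:mixed}, we get $a_{|B|-1-j}=m!\,V_j$, where the $V_j$ are the mixed volumes of $K_A$ and $K_B$. The theorem follows from the two properties recalled after that equation.
\end{proof}

\begin{Thm}\label{thm:special}
Let $D$ be a special alternating diagram on a closed oriented surface. Then $\Delta_D(-t)$ is, up to a unit, a polynomial with positive and log-concave coefficients. In particular, it is trapezoidal.
\end{Thm}
\begin{proof}
By Lemma \ref{lem:balanced}, we can apply Theorem \ref{thm:colours} to $\Gamma_D$, with $A$ the set of right edges and $B$ the set of left edges. By Proposition \ref{prop:one} and Equation \eqref{eq:tutte}, we have $\Delta_D(-t)\doteq\sum_l a_lt^l$.
\end{proof}

\subsection{Final comments}

The results above restrict the possible approaches to Fox's conjecture. Crowell's formula and the numbering of the regions are available for every homologically trivial alternating diagram. By Corollary \ref{cor:torus}, they do not imply unimodality. So a proof for all alternating links in $S^3$ has to use a property of planar diagrams that fails on the torus, although by Theorem \ref{thm:special} no such property is needed for special diagrams.

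Similarly, by Corollary \ref{cor:multi}, the multivariable Alexander polynomial of an alternating link has in general no concavity property that would force its rows to be unimodal. This says nothing against the refinements introduced in \cite{HMV} and \cite{Bo}, whose variables are not attached to the components of the link.

\end{document}
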